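\documentclass[12pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\tG}{\tilde G}
\newcommand{\tH}{\tilde H}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf A direct proof of the integration of\\[2mm]
embeddable Poisson homogeneous spaces}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\noindent
Bonechi, Ciccoli, Staffolani and Tarlini integrated the quotient of a Poisson
Lie group by a relatively complete coisotropic subgroup by reducing the
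Lu--Weinstein groupoid. We prove their theorem using only elementary Lie
theory. The orbits of the reduction turn out to be the connected components of
the fibres of a groupoid morphism, and this is why the multiplication descends.
The Lu--Weinstein theorem is proved along the way.

\bigskip
\noindent{\bf Keywords:} Symplectic groupoids, Poisson Lie groups, Poisson
homogeneous spaces, Coisotropic subgroups.

\noindent{\bf MSC:} 53D17, 22A22, 53D20

\section{Introduction}

A symplectic groupoid \cite{Ka,We} plays for a Poisson manifold the role that a
Lie group plays for its Lie algebra, except that it need not exist. Lu and
Weinstein \cite{LW} found one, $\G(G)$, for every Poisson Lie group $G$. Its
arrows are commutative squares in the Drinfeld double, with two sides in $G$ and
two in the dual group $G^*$. The first results on quotients of $G$ are due to Xu
\cite{Xu}, Lu \cite{Lu07} and Stefanini \cite{St}.

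Bonechi, Ciccoli, Staffolani and Tarlini \cite{BCST} considered the quotient
$H\backslash G$ by a coisotropic subgroup. Under a condition that they called
relative completeness, they showed that $H$ acts on a coisotropic subgroupoid
$C\subset\G(G)$ and that $H\backslash C$ is a symplectic groupoid integrating
$H\backslash G$. The group $G$ need not be complete or simply connected.
Fernandes and Iglesias Ponte \cite{FI} obtained a result of the same kind by
lifting Poisson actions. Later Bursztyn, Iglesias-Ponte and Lu \cite{BIL}
integrated all Poisson homogeneous spaces by means of Dirac geometry. That
result has since been placed in general theories of quotients \cite{Al19} and of
shifted lagrangian structures \cite{ABC,Al26}.

Here we prove the theorem of \cite{BCST} without any of these theories, and
without assuming the theorem of Lu and Weinstein. There are two steps. First we
write the symplectic form of $\G(G)$ as the scalar product of the variations of
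the two diagonals of a square. The coisotropic distribution of $C$ and the
Poisson bracket of the base can be read off from this expression. Then we
observe that the coisotropic distribution is also the kernel of the differential
of a groupoid morphism $F$ defined on $C$. The $H$-orbits are therefore the
connected components of the fibres of $F$, and the product of two orbits lies in
a single orbit because it is connected.

The groupoid and the formula for the $H$-action are those of \cite{BCST}. The
symplectic form is that of Alekseev and Malkin \cite{AM}, and its interpretation
on squares is due to \v Severa \cite{Se}. To our knowledge the treatment of the
quotient by means of $F$ is new.

Section 2 fixes the conventions. Section 3 constructs the symplectic form on
$\G(G)$. Section 4 contains the proof of the theorem, an example, and a
comparison with the earlier proofs.

\section{Preliminaries on Poisson Lie groups}

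A {\it symplectic groupoid} is a Lie groupoid $\G$, with source $\alpha$, target
$\beta$ and multiplication $m$, together with a symplectic form $\omega$ that is
{\it multiplicative}: $m^*\omega={\rm pr}_1^*\omega+{\rm pr}_2^*\omega$ on
$\G^{(2)}=\{(s,s'):\beta(s)=\alpha(s')\}$. It {\it integrates} a Poisson
structure on its base if $\alpha$ is a Poisson map. Our signs are
$\iota_{v_f}\omega=df$ and $\{f,f'\}=df'(v_f)$.

Let $(G,\pi_G)$ be a connected Poisson Lie group, and write $G=\tG/Z$ with $\tG$
simply connected. The double $\fd=\g\oplus\g^*$ is a Lie algebra with an
invariant scalar product $\la\,,\ra$, for which $\g$ and $\g^*$ are lagrangian
subalgebras. Let $p:\fd\to\g$ be the projection along $\g^*$. Let $G^*$ and $D$
be the simply connected groups of $\g^*$ and $\fd$. A bar denotes the image of
an element under $\tG\to D$ or $G^*\to D$. We omit it in the adjoint action
$\Ad$, which is always the action on $\fd$. If $\xi^r$ is the right invariant
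$1$-form defined by $\xi\in\g^*$, the Poisson tensor of $\tG$ is \cite{LuTh}
\begin{equation}\label{piG}
\pi_G(\xi^r,\xi'^r)(g)=-\la\, p\,\Ad_{g^{-1}}\xi,\ \Ad_{g^{-1}}\xi'\,\ra .
\end{equation}

For $z\in Z$, the orthogonal map $\Ad_z$ is the identity on $\g$, hence on
$\fd/\g$. Since $\pi_G(z)=0$, formula (\ref{piG}) shows that it also preserves
$\g^*$. So $\Ad_z=1$ and {\it $\bar z$ is central in $D$}. In particular
(\ref{piG}) makes sense, and holds, on $G$.

The {\it dressing vector field} of $X\in\g$ on $G^*$ is
\begin{equation}\label{dress}
S_X(\gamma)=l_\gamma\,(1-p)\Ad_{\gamma^{-1}}X .
\end{equation}
The {\it Heisenberg double} bivector on $D$ is
$\pi_+(\delta)=\frac12(r_\delta\pi_0+l_\delta\pi_0)$, where
$\pi_0(u,u')=\la(2p-1)u,u'\ra$ for $u,u'\in\fd\cong\fd^*$. With
$\theta=d\delta\,\delta^{-1}$ and $p_\delta=\Ad_\delta\,p\,\Ad_{\delta}^{-1}$,
this definition reads
\begin{equation}\label{piplus}
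\pi_+\big(\la u,\theta\ra,\la u',\theta\ra\big)=\la(p+p_\delta-1)u,u'\ra .
\end{equation}
We assume nothing about $\pi_+$. It appears only so that we can identify our
symplectic form with the one in \cite{BCST}.

\section{The symplectic groupoid of a Poisson Lie group}

Consider the set of squares
\[
\Omega=\{(g_1,\gamma_1,\gamma_2,g_2)\in\tG\times G^*\times G^*\times\tG:\
\bar g_1\bar\gamma_1=\bar\gamma_2\bar g_2\},
\]
and let $\delta=\bar g_1\bar\gamma_1$ be the diagonal. The product maps
$\tG\times G^*\to D$ and $G^*\times\tG\to D$ are local diffeomorphisms. Hence
$\Omega$ is a manifold, and $(g_1,\gamma_1)$, $(\gamma_2,g_2)$ and $\delta$ are
local diffeomorphisms on it. The group $Z$ acts freely and properly on $\Omega$
by multiplying $g_1$ and $g_2$ simultaneously. The quotient $\G(G)=\Omega/Z$ is
a Lie groupoid over $G$, with $\alpha=g_1Z$, $\beta=g_2Z$, units $[g,e,e,g]$,
inverses $[g_2,\gamma_1^{-1},\gamma_2^{-1},g_1]$ and product
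\[
[g_1,\gamma_1,\gamma_2,g_2]\,[g_2,\lambda_1,\lambda_2,g_3]
=[g_1,\gamma_1\lambda_1,\gamma_2\lambda_2,g_3].
\]

We describe a tangent vector by its four {\it sides}, the values of the
$Z$-invariant $1$-forms
\[
\begin{array}{ll}
x_1=dg_1\,g_1^{-1}\in\g, &\qquad
y_1=\Ad_{g_1}(d\gamma_1\,\gamma_1^{-1})\in\Ad_\delta\g^*,\\[1mm]
y_2=d\gamma_2\,\gamma_2^{-1}\in\g^*, &\qquad
x_2=\Ad_{\gamma_2}(dg_2\,g_2^{-1})\in\Ad_\delta\g .
\end{array}
\]
The four subspaces are lagrangian. Either of the pairs $(x_1,y_1)$ and
$(y_2,x_2)$ can be prescribed freely, and it determines the vector.
Differentiating $\bar g_1\bar\gamma_1=\bar\gamma_2\bar g_2$ gives one relation,
which we write in two ways:
\begin{equation}\label{diag}
\theta=x_1+y_1=y_2+x_2,\qquad\qquad \nu:=x_1-y_2=x_2-y_1 .
\end{equation}
Here $\theta=d\delta\,\delta^{-1}$, and $\nu$ is, up to $\Ad_{\gamma_2}$, the
logarithmic derivative of the other diagonal $\bar\gamma_2^{-1}\bar g_1$. For
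two tangent vectors $v,v'$, with primes marking the values on $v'$, define
\begin{equation}\label{omega}
\omega(v,v')=\la\nu,\theta'\ra=\la x_1,y_1'\ra-\la y_2,x_2'\ra .
\end{equation}
This is a $2$-form, since $\la x_1,y_1\ra$ and $\la y_2,x_2\ra$ both equal
$\frac12\la\theta,\theta\ra$.

\begin{prop}\label{form}
The form $\omega$ on $\G(G)$ is symplectic and multiplicative. Its inverse is
the bivector induced by $\pi_+$ through $\delta$.
\end{prop}

\begin{proof}
{\it Inverse.} By (\ref{diag}), $p\nu=x_1$ and $(p_\delta-1)\nu=y_1$. So
$(p+p_\delta-1)\nu=\theta$, which by (\ref{piplus}) means
$\pi_+(\iota_v\omega,\cdot)=v$. In particular $\omega$ is nondegenerate.

{\it Multiplicativity.} Let $(v,w)$ be tangent to $\G(G)^{(2)}$, and let $v$ be
based at $[g_1,\gamma_1,\gamma_2,g_2]$, with sides $(x_1,y_1,y_2,x_2)$. Apply
$\Ad_{\gamma_2}$ to the sides of $w$; this does not affect (\ref{omega}). They
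become $(x_2,\eta_1,\eta_2,x_3)$, with $\eta_1\in\Ad_\delta\g^*$,
$\eta_2\in\g^*$ and $x_2+\eta_1=\eta_2+x_3$. The product $vw$ has sides
$(x_1,\,y_1+\eta_1,\,y_2+\eta_2,\,x_3)$. Therefore
\begin{align*}
\omega(vw,v'w')-\omega(v,v')-\omega(w,w')
&=\la x_1-x_2,\eta_1'\ra-\la y_2,x_3'-x_2'\ra\\
&=\la y_2-y_1,\eta_1'\ra-\la y_2,\eta_1'-\eta_2'\ra=0,
\end{align*}
because $\Ad_\delta\g^*$ and $\g^*$ are isotropic.

{\it Closedness.} This is the Polyakov--Wiegmann computation \cite{PW}. Let
$(k,l)$ be either $(\bar g_1,\bar\gamma_1)$ or $(\bar\gamma_2,\bar g_2)$. Put
$a=k^{-1}dk$, $b=dl\,l^{-1}$ and $\sigma(k,l)=\la a\wedge b\ra$.
Antisymmetrizing (\ref{omega}) gives
$2\omega=\sigma(\bar g_1,\bar\gamma_1)-\sigma(\bar\gamma_2,\bar g_2)$. The form
$\tau(u_1,u_2,u_3)=\la[u_1,u_2],u_3\ra$ is alternating and invariant, and it
vanishes on $\g$ and on $\g^*$. Write $a_i,b_i$ for the values of $a,b$ on three
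vectors $v_i$. The Maurer--Cartan equations $da(v_1,v_2)=-[a_1,a_2]$ and
$db(v_1,v_2)=[b_1,b_2]$ give
\begin{align*}
d\sigma(v_1,v_2,v_3)&=-\sum_{\rm cyclic}\big(\tau(a_1,a_2,b_3)+\tau(a_1,b_2,b_3)\big)\\
&=-\tau(a_1+b_1,\,a_2+b_2,\,a_3+b_3).
\end{align*}
For both choices of $(k,l)$ we have $\Ad_k(a+b)=\theta$. So the two forms
$d\sigma$ are equal, and $d\omega=0$.
\end{proof}

\section{The symplectic groupoid of a homogeneous space}

\subsection{Coisotropic subgroups and relative completeness}

Let $H\subset G$ be a closed connected coisotropic subgroup. Coisotropy means
that the annihilator $\h^\perp\subset\g^*$ is a subalgebra. The space
$M=H\backslash G$ then has a unique Poisson structure for which the projection
$g\mapsto\ul g$ is a Poisson map \cite{STS,LuTh}. As in \cite{BCST}, we assume
that the connected subgroup $H^\perp\subset G^*$ with Lie algebra $\h^\perp$ is
closed.

The lagrangian subspace $\h\oplus\h^\perp$ is a subalgebra, since by invariance
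$[\h,\h^\perp]$ is orthogonal to it. Hence
\begin{equation}\label{lag}
\Ad_{\lambda^{-1}}X\in\h\oplus\h^\perp\qquad(X\in\h,\ \lambda\in H^\perp),
\end{equation}
and $S_X$ is tangent to $H^\perp$ for $X\in\h$. The pair $(H,H^\perp)$ is
{\it relatively complete} \cite{BCST} if these vector fields, and the analogous
ones on $H$, integrate to actions that make $(H,H^\perp)$ a matched pair of Lie
groups. We shall use only the following part of that condition.

\medskip
\noindent{\bf Assumption (A):} The vector fields $S_X$, $X\in\h$, are the
generators of a left action $(h,\lambda)\mapsto{}^h\lambda$ of $H$ on $H^\perp$.
\medskip

The manifold to be reduced, called $J_H^{-1}(\ul e)$ in \cite{BCST}, is
\[
C=\{[g_1,\gamma_1,\gamma_2,g_2]\in\G(G):\ \gamma_2\in H^\perp\}.
\]
It is a subgroupoid containing all the units. Since $(\gamma_2,\beta)$ is a
local diffeomorphism on $\G(G)$, the set $C$ is a submanifold with
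$TC=\{y_2\in\h^\perp\}$, and $\beta|_C$ is a submersion. So $C$ is a Lie
groupoid over $G$.

Let $\tH$ be the universal cover of $H$. It acts on $H^\perp$ through $H$, and
it multiplies elements of $\tG$ through the homomorphism $\tH\to\tG$, whose
image we call $K$. The squares $(k_1,\lambda_1,\lambda_2,k_2)\in\Omega$ with
$k_i\in K$ and $\lambda_i\in H^\perp$ form a groupoid $\K$ over $H^\perp$, called
$\G(G^*,H^\perp)$ in \cite{BCST}. It acts on $C$ by stacking squares:
\begin{equation}\label{stack}
(k_1,\lambda_1,\lambda_2,k_2)\cdot[g_1,\gamma_1,\lambda_1,g_2]
=[k_1g_1,\gamma_1,\lambda_2,k_2g_2].
\end{equation}
Its identity component $\K^0$ consists of the arrows that can be joined to the
unit $(e,\lambda_1,\lambda_1,e)$ by a path in $\K$ with $\lambda_1$ constant.

\subsection{The action and its orbits}

\begin{lem}\label{action}
There is a smooth map $\tH\times H^\perp\to\tH$, $(h,\lambda)\mapsto h^\lambda$,
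such that $\bar h\,\bar\lambda=\ol{{}^h\lambda}\;\ol{h^\lambda}$ and
\begin{equation}\label{Haction}
h\cdot[g_1,\gamma_1,\gamma_2,g_2]=[hg_1,\ \gamma_1,\ {}^h\gamma_2,\ h^{\gamma_2}g_2]
\end{equation}
defines a free and proper action of $H$ on $C$. The arrows of $\K^0$ are exactly
the squares $(h,\lambda,{}^h\lambda,h^\lambda)$.
\end{lem}

\begin{proof}
Put $\mu={}^h\lambda$ and $\kappa(h,\lambda)=\bar\mu^{-1}\bar h\bar\lambda\in D$.
By (\ref{dress}) and (\ref{lag}), the right logarithmic derivative of $\kappa$
along $\exp(tX)h$ is
\[
-(1-p)\Ad_{\mu^{-1}}X+\Ad_{\mu^{-1}}X=p\,\Ad_{\mu^{-1}}X\in\h .
\]
Since $\kappa(e,\lambda)=e$, the map $\kappa$ takes values in the connected
subgroup $\bar H\subset D$ with Lie algebra $\h$, and so it is smooth as a map
to $\bar H$. It is constant on $\{e\}\times H^\perp$, which carries the
fundamental group of $\tH\times H^\perp$. Hence it lifts through the covering
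$\tH\to\bar H$ to a map $h^\lambda$ with $e^\lambda=e$.

Two lifts of a map on a connected space coincide if they agree at one point.
This gives, in turn,
\[
h^e=h,\qquad (hk)^\lambda=h^{({}^k\lambda)}\,k^\lambda,\qquad
z^\lambda=z\quad\hbox{for }z\in\ker(\tH\to H).
\]
Indeed all three hold in $D$: the first because $S_X(e)=0$, the second by the
definition of $\kappa$, and the third because $z$ acts trivially on $H^\perp$
and maps into $Z$, so that $\bar z$ is central. The second identity makes
(\ref{Haction}) an action of $\tH$, and the third makes it an action of $H$. It
is free and proper because $\alpha:C\to G$ is equivariant.

The squares $(h,\lambda,{}^h\lambda,h^\lambda)$ lie in $\K^0$, as $\tH$ is
connected. Conversely, take a path $(k_1(t),\lambda,\lambda_2(t),k_2(t))$ in
$\K$ starting at a unit, and lift $k_1(t)$ to a path $h(t)$ in $\tH$ starting at
$e$. The given path equals $(h(t),\lambda,{}^{h(t)}\lambda,h(t)^\lambda)$,
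because both start at the same point and have the same image under the local
diffeomorphism $(g_1,\gamma_1)$.
\end{proof}

Now consider the map
\[
F:C\to M\times G^*\times M,\qquad
F[g_1,\gamma_1,\gamma_2,g_2]=(\ul{g_1},\gamma_1,\ul{g_2}).
\]
It is a morphism to the product of the group $G^*$ and the pair groupoid of $M$.
By (\ref{Haction}) it is $H$-invariant.

\begin{lem}\label{key}
At each point of $C$, the tangent space to the $H$-orbit, the
$\omega$-orthogonal of $TC$ and the kernel of $dF$ are all equal to
\[
N=\{v:\ x_1\in\h,\ y_1=0\}.
\]
Every connected subset of a fibre of $F$ lies in a single $H$-orbit.
\end{lem}

\begin{proof}
The generator of $X\in\h$ has $x_1=X$ and $y_1=0$, so the tangent space to the
orbit is $N$.

We have $\theta(TC)=\h^\perp+\Ad_\delta\g$. So $v$ is $\omega$-orthogonal to
$TC$ if and only if $\nu=x_1-y_2$ is orthogonal to $\h^\perp$ and $\nu=x_2-y_1$
is orthogonal to $\Ad_\delta\g$. The first condition says $x_1\in\h$, and the
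second says $y_1=0$.

The kernel of $dF$ contains $N$ by invariance. It is contained in $N$, as the
first two components of $F$ show. Thus $F$ induces an immersion of
$H\backslash C$. An immersion has discrete fibres, and the last statement
follows.
\end{proof}

\subsection{The reduced groupoid}

\begin{thm}[{\cite[Theorems 12 and 15]{BCST}}]\label{main}
Let $G$ be a connected Poisson Lie group and $H$ a closed connected coisotropic
subgroup with $H^\perp$ closed. Suppose that $(H,H^\perp)$ is relatively
complete, or just that {\rm(A)} holds. Then:
\begin{itemize}
\item[i)] the groupoid action (\ref{stack}) of $\K^0$ on $C$ is given by a free
and proper action of $H$, whose orbits are the coisotropic leaves of $C$;
\item[ii)] $\Gamma=H\backslash C$, with the groupoid structure and the $2$-form
induced from $\G(G)$, is a symplectic groupoid integrating $H\backslash G$.
\end{itemize}
\end{thm}

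\begin{proof}
Part $i$) is contained in Lemmas \ref{action} and \ref{key}. For $ii$), let
$q:C\to\Gamma$ be the projection. The first and last components of $F$ descend
to surjective submersions $\ul\alpha,\ul\beta:\Gamma\to M$. The map
\begin{equation}\label{pull}
(\alpha,q):C\longrightarrow G\times_M\Gamma
\end{equation}
is a morphism of principal $H$-bundles over $\Gamma$, hence a diffeomorphism.

{\it The groupoid structure.} Let $O,O'$ be orbits with
$\ul\beta(O)=\ul\alpha(O')$. By (\ref{pull}), each $s\in O$ is composable with
exactly one $s'\in O'$, and $s'$ depends continuously on $s$. The products $ss'$
form a connected set. They lie in one fibre of $F$, because $F$ is a morphism
and is constant on $O$ and on $O'$. By Lemma \ref{key} they lie in one orbit,
which we define to be $OO'$. For the same reason the inverses of the elements of
$O$ lie in one orbit, and so do the units over a coset $Hg$.

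Every composable string of orbits has composable representatives, so $\Gamma$
inherits the groupoid axioms from $C$. By (\ref{pull}), the map
\[
q^{(2)}:\ C^{(2)}\cong C\times_M\Gamma\longrightarrow\Gamma\times_M\Gamma=\Gamma^{(2)}
\]
is a surjective submersion, as are $q$ and $G\to M$. Hence the multiplication,
the inversion and the unit map of $\Gamma$ are smooth.

{\it The symplectic form.} The form $\omega|_C$ is closed, and by Lemma
\ref{key} its kernel is the tangent space to the fibres of $q$. These fibres are
connected, so $\omega|_C=q^*\ul\omega$ for a symplectic form $\ul\omega$ on
$\Gamma$. The pullback of
$m^*\ul\omega-{\rm pr}_1^*\ul\omega-{\rm pr}_2^*\ul\omega$ by $q^{(2)}$ vanishes
by Proposition \ref{form}. So $\ul\omega$ is multiplicative.

{\it The Poisson structure of the base.} Take $f,f'\in C^\infty(M)$ and $s\in C$,
and put $g=\alpha(s)$. The pullbacks of $df,df'$ to $g$ are $\xi^r,\xi'^r$ for
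some $\xi,\xi'\in\h^\perp$. Let $v\in T_sC$ be the vector with $y_2=-\xi$ and
$x_2=0$. Then $\nu=-y_1=\xi+x_1$, so for every $v'\in T_sC$
\[
\omega(v,v')=-\la y_1,x_1'+y_1'\ra=-\la y_1,x_1'\ra=\la\xi,x_1'\ra
=d(f\circ\ul\alpha)(q_*v').
\]
Thus $q_*v$ is the hamiltonian vector of $f\circ\ul\alpha$ at $q(s)$. Applying
$p\,\Ad_{g^{-1}}$ to $x_1+y_1=-\xi$ gives
$\Ad_{g^{-1}}x_1=-p\,\Ad_{g^{-1}}\xi$. By (\ref{piG}),
\[
\{f\circ\ul\alpha,f'\circ\ul\alpha\}(q(s))=\la x_1,\xi'\ra
=-\la p\,\Ad_{g^{-1}}\xi,\Ad_{g^{-1}}\xi'\ra=\{f,f'\}(\ul g).
\]
So $\ul\alpha$ is a Poisson map.
\end{proof}

For $H=\{e\}$ we recover the theorem of Lu and Weinstein. If $G$ is complete and
simply connected, then $\G(G)=G\times G^*$, the restriction of the dressing
action to $H$ verifies (A), and (\ref{Haction}) is left multiplication on the
first factor. This case is Theorem 12 of \cite{BCST}.

\subsection{An example: the identity component of $\K$}

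In \cite{BCST}, part $i$) is phrased as an equivalence between the action of
$\K$ and that of $H$. The proof there constructs the $H$-action from the arrows
$(h,\lambda,{}^h\lambda,h^\lambda)$, that is, from $\K^0$. The example treated
in that paper shows that the equivalence has to be understood in this sense.

Take $G=SU(1,1)$, $D=SL(2,\mathbb C)$ and the diagonal subgroup $H=U(1)$. Then
$H^\perp$ is the group of unipotent upper triangular matrices, and $H$ acts on
it by conjugation, so (A) holds. The group $Z\cong\mathbb Z$ lies in $K$ and has
trivial image in $D$. For $z\ne e$ in $Z$, the arrow $(e,e,e,z)\in\K$ sends
$[e,e,e,e]$ to $[e,e,e,z]$. These two points are distinct and have the same
source, so they lie in different $H$-orbits. The orbits of the whole groupoid
$\K$ can therefore be larger than the coisotropic leaves.

\subsection{Comparison with the earlier proofs}

The proof in \cite{BCST} starts from the two symplectic groupoid structures on
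$\Omega$ given by \cite{LW}. It finds the coisotropic distribution through
momentum maps and symplectic groupoid actions, lifts the matched pair to $\tH$ by
homotopies, and uses the matched pair identities to push the multiplication to
the quotient. Here Lemma \ref{key} replaces both the momentum map theory and the
verification of the multiplication. The lifting in Lemma \ref{action} needs only
the action of $H$ on $H^\perp$.

The proof in \cite{BIL} pulls the Poisson structure back to a Dirac structure on
$G$, integrates it to a presymplectic groupoid, checks that this integration is
$H$-admissible, and applies a general theorem on quotients by $H\times H$. The
results of \cite{Al19} extend that method to other submersions. The approach of
\cite{ABC,Al26} rests on a theorem about fibre products of shifted lagrangians.
These works integrate spaces that we do not consider. For Theorem \ref{main}
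they require a correspondence between infinitesimal and global structures, and
the argument above does not: no Lie algebroid appears in it.

Closest to Section 3 is \v Severa's paper \cite{Se}. It obtains the
antisymmetrized form of (\ref{omega}) from flat connections on a square, and its
multiplicativity from a three-dimensional cobordism. The lagrangian subalgebras
on adjacent sides are assumed there to be transverse, which fails for $\g$ and
$\h\oplus\h^\perp$ when $\h\ne0$. Descriptions of the same form by projections in
$\fd$, like the one in our proof of nondegeneracy, appear in \cite{AM,Kl}.

\section{Concluding remarks}

The identities for $\omega$ were checked at an arbitrary square, and not
propagated from the units. This is why the proof covers all of $\Gamma$, whose
source fibres we never assumed to be connected.

Assumption (A) enters only through Lemma \ref{action}. Its role is to make
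$\alpha$ map each coisotropic leaf diffeomorphically onto a coset $Hg$, which
allows two leaves with matching ends to be multiplied. When (A) fails the
present argument does not apply, and one should turn to \cite{BIL}.

\end{document}
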